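\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QED}{\hspace*{\fill}\rule{2.5mm}{2.5mm}}
\newenvironment{proof}{\noindent{\bf Proof\ }}{\QED\medskip}

\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}^2}
\renewcommand{\o}{\omega}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\renewcommand{\gg}{{\bf g}}
\newcommand{\dd}{{\bf D}}
\newcommand{\trc}{{\rm tr}\chi}
\newcommand{\hch}{\widehat{\chi}}
\newcommand{\db}{\overline{\delta}}
\newcommand{\dv}{{\rm div}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
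\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\LM}{{L^2(\mathcal{M})}}

\begin{document}

\begin{center}
\Large{\bf Parametrix for wave equations on a rough background: a short proof of the bound for the error term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Szeftel's $L^2$ estimate for the error term of the plane wave parametrix is one of the main steps in the proof of the bounded $L^2$ curvature theorem. We give a short proof of this estimate, from part of the original hypotheses. The obstacle is a logarithmic divergence in the sum over pairs of directions. We show that, modulo two null forms, the divergent term is a quadratic form which is bounded from above. Since only an upper bound is wanted, the divergence is harmless. In particular, no geometric Littlewood-Paley theory is needed.

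\section{Introduction}

Let $(\MM,\gg)$ be a four dimensional solution of the Einstein vacuum equations
$${\bf R}_{\alpha\beta}=0.$$
The bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel \cite{KRS} controls the time of existence of such a solution in terms of the volume radius of the initial slice and of $L^2$ norms at the level of its curvature. In the proof, solutions of $\square_\gg\phi=0$ are represented by means of the parametrix
\begin{equation}\label{param}
Sf=\int_{\S}\int_0^{\infty}e^{i\lambda u(t,x,\o)}f(\lambda\o)\lambda^2d\lambda d\o,
\end{equation}
where each $u(\cdot,\o)$ solves the eikonal equation. Up to a factor $i$, applying $\square_\gg$ to it produces
\begin{equation}\label{err}
Ef=\int_{\S}\int_0^{\infty}e^{i\lambda u(t,x,\o)}\,\square_\gg u(t,x,\o)\,f(\lambda\o)\lambda^3d\lambda d\o.
\end{equation}
Szeftel analyzes \eqref{param} in four papers. The phase is constructed at $t=0$ in \cite{I}, the operator $S$ is estimated at $t=0$ in \cite{II}, and the regularity of the phase is propagated to $\MM$ in \cite{III}. The last paper \cite{IV} deduces from this regularity that
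\begin{equation}\label{l2}
\norm{Ef}_\LM\les\ep\norm{\lambda f}_{L^2(\R^3)},
\end{equation}
where $\ep$ measures the size of the curvature. Our purpose is to give a simpler proof of this deduction.

To our knowledge, the argument of \cite{IV} is the only one in the literature; see \cite{overview}, \cite{Smu} for surveys. It localizes \eqref{err} to frequencies $\lambda\sim2^j$ and to angular patches of diameter $2^{-j/2}$. After two integrations by parts, the interaction of two patches decays like the inverse square of their distance, and this fails to be summable on $\S$ by a factor $j$. To recover this factor, the symbol is decomposed with the geometric Littlewood-Paley projections of \cite{LP}, and the pieces are integrated by parts in a way which depends on their frequencies. This takes up sections 6 to 10 of \cite{IV} and twelve appendices.

Our main observation is that \emph{the divergent term has a favorable sign}. Let us explain it in Minkowski space, ignoring boundary terms. Let $N,N'$ be unit vectors, let $\phi,\phi'$ be real functions annihilated by $\partial_t+N$ and $\partial_t+N'$ respectively, and let $\xi,\xi'$ be the components of $\nabla\phi,\nabla\phi'$ orthogonal to $N,N'$. Then
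\begin{equation}\label{model}
\int N\phi\;N'\phi'\,dtdx=\int\frac{(N'\cdot\xi)(N\cdot\xi')}{(1-N\cdot N')^2}\,dtdx,
\end{equation}
because the difference of the integrands is a combination of null forms. Integrating the left-hand side over both directions gives a model for $\norm{Ef}^2_{L^2}$. The kernel on the right has size $|N-N'|^{-2}$, and does not define a bounded form on square integrable vector fields on $\S$. However, this form is $4\pi$ times the Hodge projection onto gradients minus a positive form. Hence it is bounded from above.

The proof has the following ingredients:
\begin{itemize}
\item a curved version of \eqref{model}, which requires a single integration by parts, together with the upper bound just described,
\item an averaging of the symbol along null geodesics, which takes care of the term $|\chi|^2$ in the Raychaudhuri equation,
\item Gronwall's lemma along null geodesics to estimate a single patch,
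\item Carleson's inequality on the real line to sum over frequencies.
\end{itemize}

Several ideas come from earlier work. From \cite{IV} we keep the two dyadic decompositions (for which see also \cite{stein}), the freezing of coefficients on a patch, the estimate of patch integrals in $L^\infty_t$ along null geodesics, and the idea of integrating by parts in the null direction. Modifying a quadratic form by null forms to give it a sign is the basic device of compensated compactness \cite{Tartar}; for physical space arguments with null forms see also \cite{KRT}, \cite{WZ}. We were guided by the resemblance of $Ef$ to a velocity average \cite{GLPS}, and averaging lemmas have been proved by positivity, with different identities, in \cite{JLT}, \cite{AL}. Varying the width of a Gaussian, as we do in section \ref{sec:log}, is in the spirit of \cite{BCT}. The last step of section \ref{sec:freq} is a paraproduct estimate in the manner of \cite{CM}.

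\section{Main results}

\subsection{Geometry of the foliations generated by $t$ and $u$}

We work in the setting of \cite{IV}. Thus $\MM$ is the region $0\le t\le1$ of a vacuum space-time, foliated by complete connected maximal slices $\Sigma_t$. All geometric objects are smooth, and the point is to obtain estimates which depend only on the norms listed below. Let $T$ be the future unit normal to $\Sigma_t$, $n=1/T(t)$ the lapse, and $k$ the second fundamental form. We write $\dd$ for the connection of $\gg$, and we use $\nabla$ and a dot for the gradient and the inner product of $\Sigma_t$. Tensors tangent to $\Sigma_t$ are called spatial. We have $\dd_TT=n^{-1}\nabla n$, $\dd_XT=-k(X)$ for spatial $X$, and $\dv\,T=0$.

For $\o\in\S$, let $u=u(\cdot,\o)$ be a solution of the eikonal equation with $Tu=|\nabla u|$, and let $\HH_u$ be its level hypersurfaces. Set
$$b=|\nabla u|^{-1},\qquad N=-b\nabla u,\qquad L=T+N,\qquad \mu=\dd_LT,\qquad \db=-N\cdot\mu.$$
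The component of $\nabla$ orthogonal to $N$ is denoted by $\nabb$. The Ricci coefficients $\chi$ and $\zeta$ are the symmetric $2$-tensor and the vector, both spatial and orthogonal to $N$, such that for every vector $X$
\begin{equation}\label{ricci}
\dd_XL=\chi(X)-\gg(X,L)\,\zeta+(N\cdot\dd_XT)\,L.
\end{equation}
In particular $\dv\,L=\trc-\db$. We will use the standard equations
\begin{equation}\label{transport}
\square_\gg u=b^{-1}\trc,\qquad Lb=-\db\,b,\qquad L\trc=-|\chi|^2-\db\,\trc,
\end{equation}
the first with the sign convention of \cite{IV}. We collect the connection coefficients in two groups,
$$\Gamma=(\chi,\mu),\qquad\Theta=(\zeta,\,k,\,n^{-1}\nabla n).$$
A prime indicates evaluation at the angle $\o'$, and a subscript $\nu$ evaluation at the angle $\nu$.

\subsection{Regularity assumptions on the phase}

Let $x'$ label the null generators of $\HH_u$. For a spatial tensor $F$ depending on $\o$ we set
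$$\norm{F}_{p,q}=\sup_{\o,u}\norm{F}_{L^p_{x'}L^q_t(\HH_u)},\qquad\norm{F}_p=\norm{F}_{p,p}.$$
Throughout the paper, $O(\delta)$ stands for a tensor with $\norm{\cdot}_2\les\delta$, the supremum being taken over the angles under consideration. The constant $\ep>0$ is small.

\medskip\noindent{\bf H1} (regularity in $(t,x)$):
\begin{gather*}
\norm{n-1}_\infty+\norm{\nabla n}_\infty+\norm{b-1}_\infty+\norm{\nabla b}_{4,\infty}+\norm{\trc}_\infty\les\ep,\\
\norm{\Gamma}_{\infty,2}+\norm{(\Gamma,\Theta)}_2+\norm{(\Gamma,\Theta)}_4\les\ep,\\
\norm{\nabla\trc}_2+\norm{\nabla|\chi|}_2+\norm{\nabla\db}_2\les\ep.
\end{gather*}

\noindent{\bf H2} (regularity in $\o$): $\ |N-N'|\sim|\o-\o'|\ $ and $\ |\partial_\o b|\les1$.

\medskip\noindent{\bf H3} (freezing of the angle): Let $j\ge0$, $h=2^{-j/2}$ and $\nu\in\S$. There are tensors $A_0,\dots,A_4$ on $\MM$, independent of $\o$, such that for $|\o-\nu|\le h$
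\begin{gather*}
\frac{N-N_\nu}{h}=A_0+A_1\frac{\o-\nu}{h}+O(h),\qquad b=b_\nu+O(h),\\
\trc=A_2+O(\ep h),\qquad\chi=A_3+O(\ep h),\qquad\zeta=A_4+O(h^{1/2}).
\end{gather*}
Moreover $|A_0|+|A_1|\les1$, $|A_2|\les\ep$, and the $L^2_t$ norm of $A_3$ along every integral curve of $L_\nu$ is $\les\ep$.

\medskip\noindent{\bf H4} (one patch at $t=0$): $\norm{Sf}_{L^2(\Sigma_0)}\les\norm{f}_{L^2(\R^3)}$ whenever $f(\lambda\o)$ is supported in a region $2^j\le\lambda\le2^{j+1}$, $|\o-\nu|\le2^{-j/2}$ with $j\geq 0$.

\subsection{The boundedness of the error term}

\begin{theorem}\label{th1}
If $u$ satisfies {\bf H1}--{\bf H4}, then the operator \eqref{err} satisfies \eqref{l2}.
\end{theorem}

This contains the main theorem of \cite{IV}, namely Theorem 2.15 there. Let us check that we assume nothing more than \cite{IV} does.

\begin{itemize}
\item Let $\mathcal N_1(F)$ be the sum of the $L^2(\HH_u)$ norms of $F$ and of its derivatives tangent to $\HH_u$. Assumption 1 of \cite{IV} contains the $L^\infty$ bounds in {\bf H1}. It also controls $\mathcal N_1(\Gamma,\Theta)$, the $L^2(\HH_u)$ norms of $\nabla^2n$ and of the derivatives of $\trc$, $\hch$, $k_{NN}$ along $\underline L=T-N$, and $\norm{k(N)}_{\infty,2}$ and $\norm{\underline Lb}_{4,\infty}$.\footnote{As in \cite{IV}, the bounds for $\trc$ and $\nabla n$ are understood to include their $L^2(\HH_u)$ norms; see sections 3.1 and 7.3 there. We write $\hch$ for the traceless part of $\chi$.} The Sobolev inequality $\norm{F}_{L^6(\HH_u)}\les\mathcal N_1(F)$, assumed in section 2.5 there, gives $\norm{F}_{L^4_{x'}L^\infty_t}\les\mathcal N_1(F)$ upon integrating $L|F|^4$. Since $|Lb|+|\nabb b|\les|\Theta|$, this accounts for all of {\bf H1} except $\norm{\hch}_{\infty,2}$. That bound follows from the splitting of $\hch$ in Assumption 2 of \cite{IV} into a part in $L^2_tL^\infty_{x'}$ and a part in $L^\infty_{x'}L^2_t$.
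\item {\bf H2} is part of Assumption 2 of \cite{IV}, and {\bf H3} consists of five of the decompositions assumed in section 2.8 there.
\item The estimate at $t=0$ is not repeated in the statement of Theorem 2.15 of \cite{IV}, but its proof imports it from \cite{II} (see section 5 of \cite{IV}). We need only the special case {\bf H4} of Theorem 2.8 in \cite{II}.
\end{itemize}
We do not use Assumption 3 of \cite{IV}, the hypotheses of its sections 2.6 and 2.7 on Littlewood-Paley projections and their commutators, or its decompositions of $|\hch|^2$ and $\hch^3$.

\begin{remark}
For the initial phase of \cite{I}, \cite{II}, the bound {\bf H4} is elementary. By Assumptions 4 and 5 of \cite{II}, there is for each $\nu$ a global chart $x$ of $\Sigma_0$, with Jacobian comparable to $1$, in which $R=u-x\cdot\o$ satisfies $|\partial_\o^lR|\les|\o-\nu|^{2-l}$ for $l\le2$. Hence $e^{i\lambda R}$ is bounded in $C^2$, uniformly in $x$, as a function of the three variables $2^{-j}\lambda$, $2^{j/2}(\o-\nu)$. After a cutoff, its Fourier coefficients $e_l(x)$, $l\in\mathbb Z^3$, satisfy $\sum(1+|l|)^4|e_l(x)|^2\les1$. Since $\sum(1+|l|)^{-4}<\infty$, Cauchy-Schwarz in $l$ and Plancherel in $x$ give {\bf H4}.
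\end{remark}

\subsection{Transported coordinates}

\begin{lemma}\label{lem:coord}
Fix $\o$ and let $y=\partial_\o u\in T_\o\S\simeq\R^2$. Then $(t,u,y)$ are global coordinates on $\MM$, in which $nL=\partial_t$ and the metric of $\Sigma_t$ is uniformly comparable to $du^2+dy^2$.
\end{lemma}

\begin{proof}
Differentiating the eikonal equation in $\o$ gives $Ly=0$. We have $\nabla u=-b^{-1}N$ and $\nabla y=-b^{-1}\partial_\o N+b^{-2}(\partial_\o b)N$. By {\bf H2}, the map $\partial_\o N:T_\o\S\to N^\perp$ and its inverse are bounded. So the same is true of the differential of $(u,y):\Sigma_t\to\R^3$. As $\Sigma_t$ is complete and connected, this map is a covering, hence a diffeomorphism.
\end{proof}

From now on $\partial_t$ means $nL$. By the lemma, $|\nabla c|\sim|\partial_uc|+|\partial_yc|$ for scalars $c$, so that bounds on gradients can be integrated in $t$.

\begin{lemma}\label{lem:symbol}
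Let $a=\ep^{-1}b^i\trc$ with $i\in\{-1,0,1\}$. Then
$$\norm{a}_\infty+\norm{a}_{2,\infty}+\norm{\nabla a}_{2,\infty}+\norm{\partial_ta}_{\infty,1}+\norm{\partial_ta}_2+\norm{\nabla\partial_ta}_{2,1}\les1.$$
\end{lemma}

\begin{proof}
By \eqref{transport},
\begin{equation}\label{dta}
\partial_ta=-\ep^{-1}nb^i\big(|\chi|^2+(i+1)\db\,\trc\big).
\end{equation}
The last three bounds follow from {\bf H1} and H\"older's inequality; for $\nabla\partial_ta$, place one undifferentiated factor $\Gamma$ in $\norm{\cdot}_{\infty,2}$ and the rest in $\norm{\cdot}_2$. Also, {\bf H1} gives $\norm{a}_\infty+\norm{a}_2+\norm{\nabla a}_2\les1$. The bounds in $\norm{\cdot}_{2,\infty}$ follow by integration in $t$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{The basic computation}

If $G(z,\o)$ is a function on $\R\times\S$, we also write $G$ for the function $G(u(\cdot,\o),\o)$ on $\MM\times\S$. By Lemma \ref{lem:coord}, for each $\o$,
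\begin{equation}\label{basic0}
\norm{cG}_\LM\les\norm{c}_2\norm{G(\cdot,\o)}_{L^2(\R)}.
\end{equation}
Hence, for $\tau\subset\S$ of area $|\tau|$,
\begin{equation}\label{basic}
\normm{\int_\tau cG\,d\o}_\LM\les|\tau|^{1/2}\norm{c}_2\norm{G}_{L^2(\R\times\S)}.
\end{equation}
Taking $G=-i\int_0^\infty e^{i\lambda z}f(\lambda\o)\lambda^2d\lambda$ and using Plancherel, we see that it suffices to prove
\begin{equation}\label{goal}
\normm{\int_{\S}b^{-1}\trc\,\partial_zG\,d\o}_\LM\les\ep\norm{G}_{L^2(\R\times\S)}.
\end{equation}
We may assume that $G$ is real.

\subsection{Structure of the proof}

\subsubsection{Step 1: reduction to one frequency}

Let $j\ge0$ and $h=2^{-j/2}$. A \emph{profile} is a real function $G$ with $\norm{G}_{L^2(\R\times\S)}\le1$ whose Fourier transform in $z$ is supported in $2^j\le|\lambda|\le2^{j+1}$. Up to constant factors, profiles are preserved by $h^2\partial_z$, by its inverse, and by multiplication by bounded functions of $\o$. No implicit constant will depend on $j$.

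\begin{proposition}\label{prop:freq}
The estimate \eqref{goal} holds provided that, for all $j\ge0$ and all profiles $G$,
\begin{equation}\label{onefreq}
\normm{\int_{\S}b^{i-1}\trc\,\partial_zG\,d\o}_\LM\les\ep,\qquad i=-1,0,1.
\end{equation}
\end{proposition}

\subsubsection{Step 2: control of the diagonal term}

Fix $j$. A \emph{patch} is a measurable set $\tau\subset\S$ of diameter at most $h$. Given a patch $\tau$, a point $\nu\in\tau$ and a profile $G$, set
$$v=\frac{N-N_\nu}{h},\qquad I(c)=h^{-2}\int_\tau cG\,d\o.$$
Note that $|v|\les1$ on $\tau$. Products of tensors are tensor products unless a contraction is indicated. We measure a tensor $c$ on patches by
$$[c]=\sup_{\tau,\nu,G}\ \sup_{m\ge0}\ (m!)^{-1/4}\norm{I(cv^m)}_\LM.$$
The weight is chosen to absorb factors $C^m$. By \eqref{basic},
\begin{equation}\label{trivial}
\norm{I(c)}_\LM\le[c]\les h^{-1}\norm{c}_2.
\end{equation}
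For scalar functions $c$, smooth in $(t,x)$, we use a strong and a weak norm:
\begin{align*}
\norm{c}_\SSS&=\norm{c}_\infty+\norm{c}_{2,\infty}+\norm{\nabla c}_{2,\infty}+h\norm{\nabla c}_4+[c]+[\Gamma c],\\
\langle c\rangle&=\norm{c}_2+\norm{\nabla c}_2+[c].
\end{align*}

\begin{proposition}\label{prop:diag}
Let $a=\ep^{-1}b^i\trc$ with $i\in\{-1,0,1\}$. Then $a=O(h^2)+\sum_\kappa c_\kappa$, where $\kappa\geq 1$ is dyadic, each $c_\kappa$ vanishes near $t=0$ and $t=1$, and
\begin{equation}\label{piece}
\norm{c_\kappa}_\SSS+\kappa^{-1}\norm{\partial_tc_\kappa}_\SSS+\kappa^{1/2}\langle c_\kappa\rangle\les1.
\end{equation}
\end{proposition}

\subsubsection{Step 3: summation in angle}

\begin{proposition}\label{prop:angle}
Let $\kappa\ge1$. If $c_\kappa$ vanishes near $t=0$ and $t=1$ and satisfies \eqref{piece}, then for every profile $G$
$$\normm{\int_{\S}b^{-1}c_\kappa\,\partial_zG\,d\o}_\LM\les\kappa^{-1/20}.$$
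\end{proposition}

\subsubsection{Conclusion}

Insert the decomposition of Proposition \ref{prop:diag}, which converges in $\norm{\cdot}_2$, into $\int b^{-1}a\,\partial_zG\,d\o$. The term $O(h^2)$ contributes $\les1$ by \eqref{basic}. The other terms contribute $\les\sum\kappa^{-1/20}\les1$ by Proposition \ref{prop:angle}. This proves \eqref{onefreq}, and Theorem \ref{th1} follows from Proposition \ref{prop:freq}. \QED

\medskip
The three propositions are proved in sections \ref{sec:freq}, \ref{sec:diag} and \ref{sec:angle}, which are independent of each other.

\section{Proof of Proposition \ref{prop:freq} (summation in frequency)}\label{sec:freq}

The frequencies $|\lambda|\le1$ of $G$ are covered by \eqref{basic}. So we may assume that $G$ is a finite sum of functions $G_j$, where $G_j$ is $\gamma_j$ times a profile at frequency $2^j$, and $\sum\gamma_j^2\le1$. Set
$$E_j=\int_{\S}b^{-1}\trc\,\partial_zG_j\,d\o,\quad\Phi_j=\int_{\S}\trc\,G_j\,d\o,\quad R_j=\int_{\S}T(\trc)\,G_j\,d\o.$$
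Since $Tu=b^{-1}$, we have $E_j=T\Phi_j-R_j$. Lemma \ref{lem:symbol} gives $\norm{T(b^i\trc)}_2\les\ep$. Together with \eqref{basic} and the three cases of \eqref{onefreq}, this yields, with norms in $\LM$,
\begin{equation}\label{freq1}
2^{-j}\norm{TE_j}+\norm{E_j}+\norm{T\Phi_j}+2^j\norm{\Phi_j}\les\ep\gamma_j.
\end{equation}

Let $\sigma$ be the proper time along the integral curve of $T$ issued from $x\in\Sigma_0$. Then $\MM=\{0\le\sigma\le\sigma_1(x)\}$ with $\sigma_1\sim1$, and $d\MM=d\sigma dx$ because $\dv\,T=0$. Extend functions by zero to all $\sigma\in\R$, and let $P_l$, $l\in\mathbb Z$, be the usual smooth Littlewood-Paley projections in $\sigma$. If $F$ is smooth on $\MM$, the $\sigma$-derivative of its extension is $TF$ plus two Dirac masses. The coefficients of these masses have $L^2_x$ norm $\les\norm{F}^{1/2}(\norm{F}+\norm{TF})^{1/2}$, and $P_l$ maps a unit Dirac mass to a function of $L^2$ norm $\sim2^{l/2}$. Applying this to $E_j$ and $\Phi_j$, we deduce from \eqref{freq1} that
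$$\norm{P_lE_j}\les2^{(j-l)/2}\ep\gamma_j\quad(l\ge j),\qquad\norm{P_l(T\Phi_j)}\les2^{(l-j)/2}\ep\gamma_j\quad(l<j).$$
By Schur's lemma, the first two sums on the right of
$$\sum_jE_j=\sum_jP_{\ge j}E_j+\sum_jP_{<j}(T\Phi_j)-\sum_jP_{<j}R_j$$
have norm $\les\ep$.

We test the third sum against a function $\Psi$ of norm $1$ in $L^2(d\sigma dx)$, and write $\Psi_j=P_{<j}\Psi$. Fix $\o$ and extend $u$ to all $\sigma$ with slope $1$. Since $\partial_\sigma u\sim1$, we may use $(u,x)$ as coordinates. Let $w=b\,T(\trc)$, extended by zero. By the coarea formula, $\norm{w}_{L^\infty_uL^2_x}\les\norm{T(\trc)}_2\les\ep$. The contribution of the angle $\o$ is
$$\sum_j\int_\R G_j(u,\o)H_j(u)\,du,\qquad H_j(u)=\big(w(u),\Psi_j(u)\big)_{L^2_x}.$$
Choose an even Schwartz function $\psi$ of mean zero such that $\psi_j*G_j=G_j$, where $\psi_j=2^j\psi(2^j\cdot)$. It suffices to show that $\sum_j\norm{\psi_j*H_j}^2_{L^2(\R)}\les\ep^2$. Now
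\begin{multline*}
\psi_j*H_j(u)=\big(\psi_j*w(u),\Psi_j(u)\big)_{L^2_x}\\
+\int\psi_j(z)\big(w(u-z),\Psi_j(u-z)-\Psi_j(u)\big)_{L^2_x}dz.
\end{multline*}
The last term has $L^2$ norm $\les\ep2^{-j}\norm{\partial_\sigma\Psi_j}$, whose $\ell^2$ norm in $j$ is $\les\ep$ by Plancherel. For the other term we use Carleson's inequality: if $0\le F_j(u_1)\le F^*(u)$ whenever $|u_1-u|\le2^{-j}$, then
$$\sum_j\int\norm{\psi_j*w(u)}_{L^2_x}^2F_j(u)^2du\les\norm{w}^2_{L^\infty_uL^2_x}\int F^*(u)^2du.$$
See \cite{stein}, Chapter II, section 2 and Chapter IV, section 4. The Carleson measure property is proved there from Plancherel's theorem and the decay of $\psi$, so it holds for functions with values in a Hilbert space. We take $F_j(u)=\norm{\Psi_j(u)}_{L^2_x}$ and $F^*(u)=C\norm{\Psi^*(u)}_{L^2_x}$, where $\Psi^*$ is the Hardy-Littlewood maximal function of $\Psi$ in $\sigma$. Since $\norm{\Psi^*}_{L^2}\les1$, the proof is complete. \QED

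\section{Proof of Proposition \ref{prop:diag} (control of the diagonal term)}\label{sec:diag}

\subsection{A transport equation for patch integrals}

Fix a patch $\tau$. For $\nu\in\tau$, let $\mathcal A_\nu$ be the class of tensors independent of $\o$ whose $L^2_t$ norm along every integral curve of $L_\nu$ is $\les1$. Since $\mu=\mu_\nu-hk(v)$, {\bf H1} and {\bf H3} give
\begin{equation}\label{freeze}
\ep^{-1}\Gamma=A+O(h)\quad\textrm{on }\tau,\qquad A\in\mathcal A_\nu.
\end{equation}
For a spatial tensor $R$ on $\MM$, let $\norm{R}_\nu$ be its $L^2_{u,y}L^\infty_t$ norm in the coordinates attached to $\nu$, and let $\norm{R}_\tau=\sup_{\nu\in\tau}\norm{R}_\nu$. Then $\norm{AR}_\LM\les\norm{R}_\nu$ for $A\in\mathcal A_\nu$. So \eqref{freeze} and \eqref{trivial} give, for $|c|\les1$,
\begin{equation}\label{gammac}
\norm{I(\Gamma cv^m)}_\LM\les\norm{I(cv^m)}_\nu+C^m.
\end{equation}

Next, if $|c|\les1$, $i\in\{-1,0\}$ and $U\subset\MM$, then
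\begin{equation}\label{mult}
\norm{I(b^icv^m)}_{L^2(U)}\le C^{m+1}\Big(1+\sup_G\norm{I(c)}_{L^2(U)}\Big).
\end{equation}
Indeed, by {\bf H3}, $b^iv^m$ is $O(C^{m+1}h)$ plus a polynomial in $(\o-\nu)/h$ whose coefficients are independent of $\o$ and have total size at most $C^{m+1}$. The first part is estimated by \eqref{trivial}. In the second, the coefficients come out of the integral and the monomials are absorbed into $G$.

Let $\nabla_{L_\nu}$ be the spatial projection of $\dd_{L_\nu}$. We have $L_\nu=L-hv$ and $-\gg(L_\nu,L)=h^2|v|^2/2$. Thus \eqref{ricci} gives
\begin{align}
\nabla_{L_\nu}v&=-\chi(v)+\tfrac12h|v|^2\zeta+(v\cdot\mu_\nu)(N_\nu+hv)+(N_\nu\cdot\mu_\nu)v\nonumber\\
&=A\cdot v+\widetilde A\cdot v^2+O(h),\qquad A,\widetilde A\in\mathcal A_\nu.\label{dv}
\end{align}
Also $L_\nu u=b^{-1}h^2|v|^2/2$. Hence, if $(\partial_t+\kappa)c=g$, then
\begin{multline}\label{ode}
(n\nabla_{L_\nu}+\kappa)I(cv^m)=I(gv^m)-nh\,I\big((v\cdot\nabla c)v^m\big)\\
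+\tfrac12n\,\widetilde I\big(b^{-1}|v|^2cv^m\big)+n\,I\big(c\,\nabla_{L_\nu}v^m\big),
\end{multline}
where $\widetilde I$ is $I$ with $G$ replaced by $h^2\partial_zG$.

\begin{lemma}\label{lem:one}
We have $\norm{I(1)}_\LM\les1$.
\end{lemma}

\begin{proof}
Let $B_t\subset\Sigma_t$ be the image of a bounded set $B_0\subset\Sigma_0$ under the flow of $nL_\nu$, and let $e(t)=\sup_G\norm{I(1)}_{L^2(B_t)}$. This function is bounded, since $I(1)$ is pointwise bounded for fixed $j$. By {\bf H4}, $e(0)\les1$. Now \eqref{ode} reduces to $L_\nu I(1)=\frac12\widetilde I(b^{-1}|v|^2)$, so \eqref{mult} gives $e(t)^2\les1+\int_0^te^2$. By Gronwall's lemma $e\les1$, uniformly in $B_0$.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $c$ be a scalar with $\norm{c}_\infty+\norm{\nabla c}_2\les1$ such that $B=1+\sup_G\norm{I(c)}_\LM$ is finite. Let $\kappa\ge0$, and suppose that $\kappa=0$ or $c|_{t=0}=0$. Assume that $g=(\partial_t+\kappa)c$ satisfies $\norm{g}_2<\infty$ and, for all $\nu\in\tau$, $G$, $m$ and $R$,
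\begin{equation}\label{source}
\int_\MM|I(gv^m)||R|\le C^{m+1}\norm{R}_\tau.
\end{equation}
Then, with a larger constant $C$,
$$\norm{I(cv^m)}_\tau+\kappa^{1/2}\norm{I(cv^m)}_\LM\le C^{m+1}B.$$
\end{lemma}

\begin{proof}
Let $R=I(cv^m)$ and let $F$ be the right-hand side of \eqref{ode}. By \eqref{trivial}, \eqref{mult} and \eqref{dv}, the difference $F-I(gv^m)$ is a sum of tensors, some of them multiplied by an element of $\mathcal A_\nu$, whose $\LM$ norms add up to at most $C^{m+1}B$. Also $\norm{R}_\LM\le C^{m+1}B$. Integrating $nL_\nu|R|^2+2\kappa|R|^2=2F\cdot R$ along the integral curves of $L_\nu$, we find
\begin{equation}\label{energy}
\norm{R}_\nu^2+\kappa\norm{R}^2_\LM\les\norm{R}_\LM^2+\int_\MM|F||R|\le C^{m+1}\big(B^2+B\norm{R}_\tau\big).
\end{equation}
Let $M_m$ be the supremum of $\norm{I(cv^l)}_\nu$ over $l\le m$ and $\nu\in\tau$, the same $\nu$ being used in $v$ and in the norm. It is finite, because $\norm{g}_2<\infty$ provides a bound for $F$ in $L^2_{u,y}L^1_t$ (depending on $j$). Changing $\nu$ changes $v$ by a bounded vector independent of $\o$, so $\norm{R}_\tau\le C^mM_m$. Therefore \eqref{energy} yields $M_m^2\le C^{m+1}(B^2+BM_m)$. This bounds $M_m$, and the lemma follows from \eqref{energy}.
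\end{proof}

For $c=1$, the two lemmas and \eqref{gammac} give $\norm{I(\Gamma v^m)}_\LM\le C^{m+1}$. It follows that \eqref{source} holds as soon as, for each $\nu\in\tau$,
\begin{equation}\label{source2}
g=A\cdot\Gamma+e\quad\textrm{on }\tau,\qquad A\in\mathcal A_\nu,\qquad\norm{e}_{2,1}\les h.
\end{equation}
Indeed, the first term contributes $\les\norm{I(\Gamma v^m)}_\LM\norm{AR}_\LM$. The second contributes at most
$$C^{m+1}h^{-2}\int_\tau\norm{e}_{2,1}\norm{G(\cdot,\o)}_{L^2(\R)}\norm{R}_\o\,d\o\les C^{m+1}\norm{R}_\tau.$$

\subsection{Decomposition of the symbol}

For each $\o$, let $a^\flat$ be the convolution of $a$ in the variable $y$ with a radial mollifier of width $h^2$. Then $a^\flat$ satisfies the bounds of Lemma \ref{lem:symbol}, and in addition
$$\norm{a-a^\flat}_2+\norm{\partial_t(a-a^\flat)}_{2,1}\les h^2,\qquad\norm{\nabla a^\flat}_4+\norm{\nabla\partial_ta^\flat}_{4,1}\les h^{-1},$$
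the latter by Young's inequality.

By \eqref{dta}, $\partial_ta$ is $\ep^{-1}$ times a quadratic form in $\Gamma$, whose coefficients are bounded and Lipschitz in $\o$. Freeze these coefficients at $\nu$ and apply \eqref{freeze} to one factor. The error is $O(h)\cdot\Gamma$, whose $\norm{\cdot}_{2,1}$ norm is $\les h$. Thus $g=\partial_ta^\flat$ satisfies \eqref{source2}. Moreover, by {\bf H3}, $a^\flat$ is the sum of $O(h)$ and of a bounded function independent of $\o\in\tau$, so $\norm{I(a^\flat)}_\LM\les1$ by Lemma \ref{lem:one}. Lemma \ref{lem:patch} with $\kappa=0$ and \eqref{gammac} now give
\begin{equation}\label{aflat}
\norm{I(a^\flat v^m)}_\tau\le C^{m+1},\qquad\norm{a^\flat}_\SSS\les1.
\end{equation}

For $\kappa\ge1$, define in the coordinates $(t,u,y)$
$$\rho_\kappa(t)=\int_0^te^{-\kappa(t-t_1)}g(t_1)\,dt_1,\qquad\textrm{so that}\quad(\partial_t+\kappa)\rho_\kappa=g=\partial_ta^\flat.$$
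Young's inequality in $t$ gives
$$\norm{\rho_\kappa}_\infty+\norm{(\rho_\kappa,\nabla\rho_\kappa)}_{2,\infty}+\kappa^{1/2}\norm{(\rho_\kappa,\nabla\rho_\kappa)}_2+h\norm{\nabla\rho_\kappa}_4\les1.$$
We apply Lemma \ref{lem:patch} to $\rho_\kappa$. Its constant $B$ is finite by \eqref{trivial}, and the case $m=0$ of the conclusion gives $\kappa^{1/2}(B-1)\les B$. Hence $B\les1$ for $\kappa\ge\kappa_0$, where $\kappa_0$ is a fixed large power of $2$. Using \eqref{gammac} again, we obtain
\begin{equation}\label{rho}
\norm{\rho_\kappa}_\SSS+\kappa^{1/2}\langle\rho_\kappa\rangle\les1,\qquad\kappa\ge\kappa_0.
\end{equation}

Let $\beta_\kappa(t)$ be a cutoff with compact support in $(0,1)$, equal to $1$ on $[\kappa^{-1},1-\kappa^{-1}]$, with $|\partial_t\beta_\kappa|\les\kappa$. Set $a_\kappa=\beta_\kappa(a^\flat-\rho_\kappa)$. Then
$$\partial_ta_\kappa=(\partial_t\beta_\kappa)(a^\flat-\rho_\kappa)+\kappa\beta_\kappa\rho_\kappa,\qquad a^\flat-a_\kappa=(1-\beta_\kappa)a^\flat+\beta_\kappa\rho_\kappa.$$
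By \eqref{aflat} and \eqref{rho},
$$\norm{a_\kappa}_\SSS+\kappa^{-1}\norm{\partial_ta_\kappa}_\SSS+\kappa^{1/2}\langle a^\flat-a_\kappa\rangle\les1.$$
For $(1-\beta_\kappa)a^\flat$ we used that $\norm{1-\beta_\kappa}_{L^2_t}\les\kappa^{-1/2}$, and that the bounds for $a^\flat$, $\nabla a^\flat$ and $I(a^\flat v^m)$ hold in $L^\infty_t$. It remains to take $c_{\kappa_0}=a_{\kappa_0}$, $c_\kappa=a_\kappa-a_{\kappa/2}$ for $\kappa>\kappa_0$, and $c_\kappa=0$ for $\kappa<\kappa_0$. \QED

\section{Proof of Proposition \ref{prop:angle} (summation in angle)}\label{sec:angle}

\subsection{Two identities, and the sign of the log-loss}

Let $c$ be a scalar, $G$ a profile and $\phi=cG$. We decompose the derivative of $\phi$ into
$$p=-N\phi=b^{-1}c\,\partial_zG-(Nc)G,\qquad\xi=\nabb\phi=G\nabb c,\qquad\ell=L\phi=G\,Lc.$$
For a pair of angles $\o,\o'$, set
\begin{gather*}
d=N-N',\qquad q=1-N\cdot N'=\tfrac12|d|^2=-\gg(L,L'),\\
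\alpha=N'\cdot\xi=-d\cdot\xi,\qquad\alpha'=N\cdot\xi'=d\cdot\xi'.
\end{gather*}
Then $N'\phi=\alpha-(1-q)p$ and $L'\phi=\ell+\alpha+qp$, and symmetrically for $N\phi'$ and $L\phi'$. So we have the following expressions for two null forms:
\begin{align*}
Q_1&:=N'\phi\,N\phi'-N\phi\,N'\phi'=\alpha\alpha'-(1-q)(\alpha p'+\alpha'p)-q(2-q)pp',\\
Q_2&:=L'\phi\,L\phi'-L\phi\,L'\phi'=(\alpha+qp)(\alpha'+qp')+\mathcal L,
\end{align*}
where $\mathcal L=\ell(\alpha'+qp')+\ell'(\alpha+qp)$. Rearranging the first, and eliminating $\alpha p'+\alpha'p$ between the two, we obtain
\begin{align}
2q\,pp'&=q^2pp'+\alpha\alpha'-(1-q)(\alpha p'+\alpha'p)-Q_1,\label{idA}\\
q^2pp'&=\alpha\alpha'-qQ_1-(1-q)(Q_2-\mathcal L).\label{idB}
\end{align}
The first identity will give an estimate with a log-loss. The second is the general form of \eqref{model}, and will remove the loss thanks to the next lemma. We write $\iint$ for integrals over $\S\times\S$, and $\iiint$ for integrals over $\MM\times\S\times\S$.

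\begin{lemma}\label{lem:sign}
Let $s_0>0$ and $W(q)=\int_0^{s_0}se^{-sq}ds$. At each point of $\MM$,
$$\iint W(q)\,\alpha\alpha'\le C\int_{\S}|\xi|^2d\o,$$
with $C$ independent of $s_0$.
\end{lemma}

\begin{proof}
By {\bf H2}, we may use $N$ instead of $\o$ as the variable on the sphere, with bounded Jacobian. Thus $\xi\,d\o=V\,dN$, where $V$ is a tangent vector field on the unit sphere and $\norm{V}_{L^2}\les\norm{\xi}_{L^2}$. By density, we may take $V$ smooth. Let
$$K(x)=\int_0^{s_0}e^{-s}(e^{sx}-1)\frac{ds}{s}=\sum_{m\ge1}K_mx^m,\qquad0\le K_m\le\frac1m.$$
Then $K''(1-q)=W(q)$. Integrating by parts in $N$ and in $N'$, we get
\begin{multline*}
\iint W(q)(N'\cdot V)(N\cdot V')\\
=\iint K(N\cdot N')\,\dv V\,\dv V'-\iint K'(N\cdot N')\,V\cdot V'.
\end{multline*}
Each kernel $(N\cdot N')^m$ is positive semidefinite, being the inner product of the $m$-th tensor powers of $N$ and $N'$. Hence the last integral is nonnegative, and we discard it. For the same reason, the other integral increases if we replace $K_m$ by $1/m$, that is, $K(N\cdot N')$ by $-\log(1-N\cdot N')$. On functions of mean zero, this is the kernel of $4\pi(-\Delta_{\S})^{-1}$. Therefore the left-hand side is at most
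$$4\pi\norm{(-\Delta_{\S})^{-1/2}\dv V}_{L^2}^2\le4\pi\norm{V}_{L^2}^2.$$
\end{proof}

\subsection{Norms at a given angular scale}

For $0<\theta\le1$ and a spatial tensor $F$ depending on $\o$, set
$$\tn{F}_\theta^2=\iiint e^{-q/\theta^2}F\cdot F',\qquad r=\frac{\theta}{h}.$$
The first quantity is nonnegative, since $e^{-q/\theta^2}$ is a Gaussian in $N-N'$. To a parameter $s\ge0$ we associate the scale $\theta(s)=\min(1,s^{-1/2})$. From now on, polynomials have bounded degree and bounded coefficients independent of $\o,\o'$.

\begin{lemma}\label{lem:gauss}
{\rm(i)} Let $s\ge0$ and $\theta=\theta(s)$. If the bilinear form $P$ is polynomial in $d/\theta$, $N$, $N'$, then
$$\left|\iiint e^{-sq}P(F,H')\right|\les\tn{F}_{\theta/2}\tn{H}_{\theta/2}.$$
{\rm(ii)} For any tensor $c$ and any profile $G$, we have $\tn{cG}_\theta\les\theta\norm{c}_2$.

\noindent{\rm(iii)} If $\theta\ge h/2$, we also have $\tn{cG}_\theta\les\theta h[c]$.
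\end{lemma}

\begin{proof}
(i) Work in an orthonormal frame at each point, and let $\widehat F(z)=\int e^{iz\cdot N/\theta}F\,d\o$ for $z\in\R^3$. Suppose that $s=\theta^{-2}$ and that $P$ depends only on $d/\theta$. As a function of $d/\theta$, the kernel has a Fourier transform bounded by $Ce^{-|z|^2/4}$. Since $\int_\MM\int e^{-|z|^2/4}|\widehat F|^2dz$ is a constant multiple of $\tn{F}^2_{\theta/\sqrt2}$, Cauchy-Schwarz gives the bound with $\theta/\sqrt2$ in place of $\theta/2$. Powers of $N$ and $N'$ can be absorbed into $F$ and $H$, because the case just proved and $N\cdot N'=1-q$ give $\tn{N^mF}_{\theta/\sqrt2}\les_m\tn{F}_{\theta/2}$. Finally, if $s\le1$, absorb all of $P$ into $F$ and $H$. By their power series in $N\cdot N'$, both $e^{-sq}$ and $e^{1-q}-e^{-sq}$ are positive semidefinite. So Cauchy-Schwarz reduces matters to $s=1$.

(ii) This follows from Schur's lemma and \eqref{basic0}, since $\int e^{-q/\theta^2}d\o'\les\theta^2$ by {\bf H2}.

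(iii) Partition $\S$ into patches $\tau$, with centers $\nu$ at mutual distance $\gtrsim h$. On $\tau\times\tau'$ we have $d=d_0+h(v-v')$, where $d_0=N_\nu-N_{\nu'}$ and $v'=(N'-N_{\nu'})/h$. The Gaussian $e^{-q/\theta^2}$ is an entire function of $(v,v')$, bounded for complex arguments by $\exp(-|d_0|^2/4\theta^2+C|v|^2+C|v'|^2)$. By Cauchy's estimates, its Taylor coefficient of order $(m,m')$ is at most $C^{m+m'+1}(m!\,m'!)^{-1/2}e^{-|d_0|^2/4\theta^2}$. Summing over $m,m'$, and using the definition of $[c]$ and {\bf H2}, we get
$$\tn{cG}_\theta^2\les h^4[c]^2\sum_{\tau,\tau'}e^{-|\nu-\nu'|^2/C\theta^2}\norm{G}_{L^2(\R\times\tau)}\norm{G}_{L^2(\R\times\tau')}\les h^4r^2[c]^2.$$
\end{proof}

The integration by parts at scale $\theta$ will produce the coefficients
$$\GG=(\Gamma,\theta\Theta).$$

\begin{lemma}\label{lem:class}
Let $\norm{c}_\SSS\les1$ and $h\le\theta\le1$. Then
$$[b^{-1}c]\les\langle c\rangle,\qquad\norm{b^{\pm1}c}_\SSS\les1,\qquad[\GG c]\les r^{1/2},\qquad\norm{\GG\nabla c}_2\les r.$$
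\end{lemma}

\begin{proof}
Since $|b-b_\nu|\les h$ on a patch, \eqref{trivial} gives $[b^{\pm1}F]\les[F]+\norm{F}_2$ for any tensor $F$. The first two bounds follow from this and {\bf H1}. The last one is H\"older's inequality: $\norm{\Gamma\nabla c}_2\le\norm{\Gamma}_{\infty,2}\norm{\nabla c}_{2,\infty}$ and $\norm{\Theta\nabla c}_2\le\norm{\Theta}_4\norm{\nabla c}_4\les h^{-1}$.

By {\bf H3}, on a patch $\Theta=A+e$, with $A$ independent of $\o$ and $e=O(h^{1/2})$. Where $|A|>h^{-1/2}$ we have $|A|\le2|e|+4h^{1/2}|\Theta|^2$, which is $O(h^{1/2})$. Moving this part of $A$ into $e$, we may assume that $|A|\le h^{-1/2}$. Then \eqref{trivial} gives $[\Theta c]\les h^{-1/2}$, and $\theta h^{-1/2}\le r^{1/2}$.
\end{proof}

The quantities that we need to control are
$$Y(\theta)=\sup_{h/2\le\vartheta\le\theta}\tn{p}_\vartheta,\qquad X(\theta)=1+\sup_{\norm{c}_\SSS\le1,\ G}Y(\theta).$$
They are finite, since the last two lemmas give
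\begin{equation}\label{crude}
Y(\theta)\les r\langle c\rangle.
\end{equation}
Let $\norm{c}_\SSS\les1$, $h\le\theta\le1$ and $\DD=(\theta^2p,\theta\xi)$. We claim that, with all norms taken at scale $\theta/2$ and $X=X(\theta)$,
\begin{equation}\label{table}
\tn{\DD}\les\theta^2X,\quad\tn{\phi}\les\theta^2r^{-2}X,\quad\tn{\GG\phi}\les\theta^2r^{-1/2},\quad\tn{\GG\DD}\les\theta^2r^{3/2}.
\end{equation}
The first bound follows from the definition of $X$ and Lemma \ref{lem:gauss}(ii). For the second, write $G=h^2\partial_z\widetilde G$, so that $\phi=-h^2N(bc\widetilde G)+h^2N(bc)\widetilde G$, and recall that $\norm{bc}_\SSS\les1$. For the last two we use Lemma \ref{lem:class}, together with Lemma \ref{lem:gauss}(ii) for the terms containing $\nabla c$ and Lemma \ref{lem:gauss}(iii) for the others. In the same way, if $\norm{\partial_tc}_\SSS\les\kappa$, then
\begin{equation}\label{table2}
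\tn{\ell}+\tn{\GG\ell}\les\kappa\theta^2r^{-1/2}.
\end{equation}

\subsection{Integration by parts}

\begin{lemma}\label{lem:null}
Let $0\le s\le h^{-2}$, $\theta=\theta(s)$, and let $w$ be $e^{-sq}$ times a polynomial in $q/\theta^2$. If $\norm{c}_\SSS\les1$, then
$$\left|\iiint wQ_1\right|\les\theta^2r^{-1/2}X(\theta).$$
If in addition $c$ vanishes near $t=0,1$ and $\norm{\partial_tc}_\SSS\les\kappa$ with $\kappa\ge1$, then
$$\left|\iiint wQ_2\right|\les\kappa\theta^4r^{-1/2}X(\theta).$$
\end{lemma}

\begin{proof}
For vector fields $U_1,U_2$ we have
\begin{gather*}
\int_\MM w\,(U_1\phi\,U_2\phi'-U_2\phi\,U_1\phi')=-\int_\MM\phi\,Z\phi',\\
Z=\dv(wU_1)U_2-\dv(wU_2)U_1+w[U_1,U_2].
\end{gather*}
There is no boundary term at $t=0,1$ if $U_1,U_2$ are spatial, or if $c$ vanishes there. There is none at spatial infinity, since $\phi,\phi'$ and the derivatives involved are in $\LM$. The field $Z$ depends linearly on $U_1\wedge U_2$, and
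$$\theta^2N'\wedge N=\theta^2L'\wedge L+\theta^2T\wedge(L'-L).$$
So, for both $\theta^2Q_1$ and $Q_2$, we need to compute $Z$ only when $U_1,U_2$ belong to $\mathcal U=\{L,L',\theta^2T\}$.

By a \emph{coefficient} we mean a scalar or a spatial vector which is linear in $(\GG,\GG')$ and polynomial in $d/\theta,N,N'$. We call $Z$ \emph{good} if $Z\phi'$ is a sum of products of a coefficient with $\DD'$ or $\ell'$. We have
$$L'\phi'=\ell',\qquad L\phi'=\ell'+d\cdot\xi'+qp',\qquad T\phi'=\ell'+p',$$
and $V\phi'=V\cdot\xi'-(V\cdot N')p'$ for spatial $V$. Hence the following fields are good:
\begin{itemize}
\item an element of $\mathcal U$ multiplied by a scalar coefficient,
\item $\theta^2V$, where $V$ is a vector coefficient,
\item $\theta V$, where $V$ is a vector coefficient orthogonal to $N'$ or to $N$ (in the latter case $V\cdot N'=-V\cdot d$).
\end{itemize}
Let $U\in\mathcal U$. Then $\dd_UT$ is $\mu$, $\mu'$ or $\theta^2n^{-1}\nabla n$, so it is a coefficient. By \eqref{ricci},
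$$\dd_UL=\theta V+\eta L,\qquad\eta=N\cdot\dd_UT,$$
where for $U=L$, $L'$, $\theta^2T$ we have respectively
$$V=0,\qquad V=-\chi(d/\theta)+(q/\theta^2)\,\theta\zeta,\qquad V=\theta\zeta.$$
Thus $\eta$ and $V$ are coefficients, and $V\perp N$. Symmetrically, $\dd_UL'=\theta V'+\eta'L'$ with $V'\perp N'$. It follows that $[U_1,U_2]$ is good. Moreover
$$Uq=-U\gg(L,L')=\theta\,(V-V')\cdot d+(\eta+\eta')q$$
is $\theta^2$ times a coefficient, and $\dv\,U$ is a coefficient. Since $s\theta^2\le1$, we see that $e^{sq}\dv(wU)$ is a coefficient. We conclude that $e^{sq}Z$ is good.

Lemma \ref{lem:gauss}(i) now gives, with norms at scale $\theta/2$,
$$\left|\iiint\phi\,Z\phi'\right|\les\tn{\GG\phi}\big(\tn{\DD}+\tn{\ell}\big)+\tn{\phi}\big(\tn{\GG\DD}+\tn{\GG\ell}\big).$$
In the case of $\theta^2Q_1$ the field $Z$ is spatial, so the total coefficient of $\ell'$ vanishes and the terms with $\ell$ are absent. Both estimates follow from \eqref{table} and \eqref{table2}.
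\end{proof}

\subsection{An estimate with a log-loss}\label{sec:log}

Let $\norm{c}_\SSS\les1$ and $h\le\theta\le1$. We have
$$\theta\frac{d}{d\theta}\tn{p}_\theta^2=\theta^{-2}\iiint e^{-q/\theta^2}\,2q\,pp'.$$
Insert \eqref{idA}, and apply Lemmas \ref{lem:gauss} and \ref{lem:null}. Since $\tn{\xi}_{\theta/2}\les\theta\langle c\rangle$, we get
\begin{align*}
\theta\frac{d}{d\theta}\tn{p}_\theta^2&\les\theta^2\tn{p}_{\theta/2}^2+\tn{\xi}_{\theta/2}^2+\theta^{-1}\tn{\xi}_{\theta/2}\tn{p}_{\theta/2}+r^{-1/2}X(\theta)\\
&\les\theta^2Y(\theta)^2+\big(\langle c\rangle+r^{-1/2}\big)X(\theta).
\end{align*}
We integrate from the scale $r_1h$, where $1\le r_1\le r$, and use \eqref{crude} at that scale. Gronwall's lemma removes the first term, because $\int_0^1\theta\,d\theta<\infty$. We obtain
\begin{equation}\label{gron}
Y(\theta)^2\les r_1^2\langle c\rangle^2+\int_{r_1}^r\big(\langle c\rangle+\varrho^{-1/2}\big)X(\varrho h)\frac{d\varrho}{\varrho}.
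\end{equation}
Taking $r_1=1$ and the supremum over $c$ and $G$ gives $X(\theta)^2\les1+X(\theta)\log r$. Hence
\begin{equation}\label{logloss}
X(\theta)\les1+\log r.
\end{equation}

\subsection{End of the proof of Proposition \ref{prop:angle}}

Let $c=c_\kappa$. By \eqref{basic}, the term $(Nc)G$ in $p$ contributes $\les\kappa^{-1/2}$ to the norm of $\int p\,d\o$. So it suffices to prove that
\begin{equation}\label{last}
\normm{\int_{\S}p\,d\o}_\LM^2=\iiint pp'\les\kappa^{-1/10}.
\end{equation}
Let $\theta_0=\min(1,\kappa^8h)$. We use \eqref{gron} with $\theta=\theta_0$ and $r_1=\min(\kappa^{1/4},\theta_0/h)$, together with \eqref{logloss} and $\langle c\rangle\les\kappa^{-1/2}$. This gives
\begin{equation}\label{small}
Y(\theta_0)^2\les\kappa^{-1/2}(1+\log\kappa)^2+\kappa^{-1/8}(1+\log\kappa)\les\kappa^{-1/10}.
\end{equation}
If $\theta_0=1$, then \eqref{last} follows from Lemma \ref{lem:gauss}(i) with $s=0$.

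Otherwise, let $s_0=\theta_0^{-2}$ and let $W$ be as in Lemma \ref{lem:sign}. We have $1=(1+s_0q)e^{-s_0q}+q^2W(q)$. Thus \eqref{idB} yields
\begin{multline*}
\iiint pp'=\iiint(1+s_0q)e^{-s_0q}pp'+\iiint W(q)\,\alpha\alpha'\\
-\int_0^{s_0}\left(\iiint e^{-sq}\big(qQ_1+(1-q)(Q_2-\mathcal L)\big)\right)s\,ds.
\end{multline*}
The first term is $\les\kappa^{-1/10}$ by Lemma \ref{lem:gauss}(i) and \eqref{small}. The second is at most $C\norm{\nabla c}_2^2\les\kappa^{-1}$ by Lemma \ref{lem:sign} and \eqref{basic0}. In the third, let $\theta=\theta(s)$. We use Lemma \ref{lem:null} for $Q_1$ and $Q_2$, and Lemma \ref{lem:gauss}(i) with \eqref{table} and \eqref{table2} for $\mathcal L$. In view of \eqref{logloss}, the inner integral has modulus
$$\les\kappa\theta^4r^{-1/2}X(\theta)\les\kappa\theta^4r^{-1/4}.$$
Separating the ranges $s\le1$ and $s\ge1$, we find that the third term has modulus
$$\les\kappa h^{1/4}+\kappa\int_{\theta_0}^1\Big(\frac h\theta\Big)^{1/4}\frac{d\theta}{\theta}\les\kappa\Big(\frac h{\theta_0}\Big)^{1/4}=\kappa^{-1}.$$
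This proves \eqref{last}, and hence Proposition \ref{prop:angle}. \QED

\begin{thebibliography}{99}

\bibitem{AL} D. Ars\'enio and N. Lerner, \emph{An energy method for averaging lemmas}, arXiv:2006.16058.

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006), 261--302.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor, \emph{Commutator method for averaging lemmas}, arXiv:2003.05047.

\bibitem{LP} S. Klainerman and I. Rodnianski, \emph{A geometric approach to the Littlewood-Paley theory}, Geom. Funct. Anal. 16 (2006), 126--163.

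\bibitem{KRS} S. Klainerman, I. Rodnianski and J. Szeftel, \emph{The bounded $L^2$ curvature conjecture}, Invent. Math. 202 (2015), 91--216.

\bibitem{overview} S. Klainerman, I. Rodnianski and J. Szeftel, \emph{Overview of the proof of the bounded $L^2$ curvature conjecture}, arXiv:1204.1772.

\bibitem{KRT} S. Klainerman, I. Rodnianski and T. Tao, \emph{A physical space approach to wave equation bilinear estimates}, J. Anal. Math. 87 (2002), 299--336.

\bibitem{Smu} J. Smulevici, \emph{The bounded $L^2$ curvature conjecture, after S. Klainerman, I. Rodnianski and J. Szeftel}, S\'eminaire Bourbaki, no. 1087 (2014).

\bibitem{stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{I} J. Szeftel, \emph{Parametrix for wave equations on a rough background I: regularity of the phase at initial time}, in Ast\'erisque 443; arXiv:1204.1768.

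\bibitem{II} J. Szeftel, \emph{Parametrix for wave equations on a rough background II: construction and control at initial time}, in Ast\'erisque 443; arXiv:1204.1769. Numbering refers to the arXiv version.

\bibitem{III} J. Szeftel, \emph{Parametrix for wave equations on a rough background III: space-time regularity of the phase}, arXiv:1204.1770.

\bibitem{IV} J. Szeftel, \emph{Parametrix for wave equations on a rough background IV: control of the error term}, arXiv:1204.1771.

\bibitem{Tartar} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, 1979, 136--212.

\bibitem{WZ} S. Wang and Y. Zhou, \emph{Physical space approach to wave equation bilinear estimates revisit}, arXiv:2303.13081.

\end{thebibliography}

\end{document}
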